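\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbf C}}
\def\Fb{{\overline{\mathbb F}_2}}
\def\eps{{\varepsilon}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\fo{{\mathfrak o}}
\def\fn{{\mathfrak n}}
\def\su{{\mathsf u}}
\def\sv{{\mathsf v}}
\def\sw{{\mathsf w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\allowdisplaybreaks

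\begin{document}

\title[Thue--Morse continued fractions modulo powers of $2$]
{The Thue--Morse continued fractions are algebraic modulo every power of $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b$ be non-constant integer polynomials with odd leading coefficients.
We prove that, for every $k\ge1$, the Thue--Morse continued fraction
$[0;a,b,b,a,\ldots]$ is congruent modulo $2^k$ to an algebraic power series with
integer coefficients. If $a\not\equiv b \pmod 2$, the least degree of such a series
depends only on $k$. It is $4$ for $k=1$, which is a theorem of Bugeaud and Han,
it is $16$ for $k=2$, and it is $2^{k^2+O(k)}$ in general.
\end{abstract}

\maketitle

\section{Introduction}

A sequence is called $p$-automatic when a finite automaton computes its $n$-th term
from the digits of $n$ in base $p$. By a theorem of Christol \cite{Chr79}, the algebraic
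power series over $\F_p$ are exactly those with $p$-automatic coefficients.
Denef and Lipshitz \cite{DL} showed that this connection survives modulo prime powers:
if a power series over $\Z_p$ is algebraic, then its coefficients, reduced modulo $p^k$,
form a $p$-automatic sequence for every $k$.

No such description is available when the automaton produces the partial quotients
of a continued fraction. A real number with automatic partial quotients is
quadratic or transcendental, as proved by Bugeaud \cite{Bu13}. In characteristic $2$
other degrees occur. Consider the Thue--Morse word $abbabaab\ldots$, which is fixed by
the substitution $a\mapsto ab$, $b\mapsto ba$, and put
$$
\xi_{a,b}=[0;a,b,b,a,b,a,a,b,\ldots].
$$
Hu and Han \cite{HuHan} conjectured that $\xi_{a,b}$ has degree $4$ over $\F_2(z)$
whenever $a$ and $b$ are distinct non-constant elements of $\F_2[z]$, and they verified this
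in small degrees. The conjecture was proved by Bugeaud and Han \cite{BH}, who
wrote down the quartic equation. Hu and Lasjaunias \cite{HL} then treated the
period-doubling word. Hu \cite{Hu23,Hu24} placed these two words in infinite
families, denoted by $\cG$ and $\cP$, all of whose members define algebraic continued
fractions in characteristic $2$. Conversely, Hu and Kalinin \cite{HK} have recently
shown that, when the letters are indeterminates, algebraicity in characteristic $p$
forces the word to be $p$-automatic.

These results concern power series over a field. However, the expansion of
$\xi_{a,b}$ in powers of $a^{-1}$ and $b^{-1}$ has integer coefficients, and the
theorem of Bugeaud and Han only describes their parity. It is natural to ask what happens
modulo $4$, $8$, $16,\ldots$ The closest earlier work is that of Han and Hu \cite{HanHu}.
They proved that the Stieltjes continued fractions attached to the Thue--Morse and
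period-doubling sequences over $\{1,-1\}$ are congruent modulo $4$ to algebraic series.
Those two continued fractions become periodic modulo $2$, whereas
$\xi_{a,b}$ is in general already quartic modulo $2$.

Here we lift the theorem of Bugeaud and Han to every power of $2$, and we
find the asymptotic size of the logarithm of the degree. The algebraicity extends to both of Hu's families.
Section \ref{Res} contains the statements. After some preparation in Section \ref{Witt},
we prove the algebraicity in Section \ref{alg} and estimate the degree in
Section \ref{deg}. Section \ref{conc} discusses the hypotheses.

\section{Results}\label{Res}

Call a polynomial in $\Z[z]$ \emph{admissible} if it is non-constant and its leading
coefficient is odd. A continued fraction with admissible partial quotients converges
in $\Z_2((z^{-1}))$, where $\Z_2$ is the ring of $2$-adic integers.

\begin{definition}
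A series $f$ in $\Z_2((z^{-1}))$ is algebraic modulo $2^k$ if it is congruent modulo $2^k$
to an element of $\Z((z^{-1}))$ which is algebraic over $\Q(z)$. The least degree of
such an element is denoted by $d_k(f)$. If there is none, we set $d_k(f)=\infty$.
\end{definition}

This property does not pass formally from $2$ to $4$, as the series
$2\sum_n z^{-n!}$ shows. Our main result is the following.

\begin{theorem}\label{main}
Let $a,b$ be admissible polynomials. Then $\xi_{a,b}$ is algebraic modulo $2^k$ for
every $k\ge1$. If $a\not\equiv b\pmod 2$, then
$$
D_k=d_k(\xi_{a,b})
$$
is a power of $2$ which does not depend on $a$ and $b$. We have $D_1=4$, $D_2=16$, and
$$
D_k\le 2^{k^2-k+2}\quad (k\ge1),\qquad\qquad D_k\ge 2^{(k-9)^2}\quad (k\ge 9).
$$
In particular, $\log_2D_k=k^2+O(k)$.
\end{theorem}

\noindent{\it Remark.}
By Lemma \ref{degree} below, $d_1(f)$ is the degree over $\F_2(z)$ of the reduction of $f$.
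Thus the case $k=1$ is the assertion of \cite{BH} that the Thue--Morse continued fractions
over $\F_2[z]$ are quartic. Our proof does not use that result.

\medskip

We recall the two families of Hu \cite{Hu24}. A word belongs to $\cP$ if it is the limit of
finite words $\sw_n$ satisfying
$$
\sw_{n+1}=\sw_n\,\eps_n\,\sw_n,
$$
where $\sw_0$ is arbitrary and $(\eps_n)_{n\ge0}$ is a periodic sequence of letters.
A word belongs to $\cG$ if it is the limit of finite words $\su_n$ satisfying
$$
(\su_{n+1},\sv_{n+1})=
\begin{cases}
(\su_n\su_n,\ \sv_n\sv_n)&\text{if }\Upsilon_n=0,\\
(\su_n\sv_n,\ \sv_n\su_n)&\text{if }\Upsilon_n=1,
\end{cases}
$$
where $\su_0,\sv_0$ are non-empty words and $(\Upsilon_n)_{n\ge0}$ is a periodic sequence
over $\{0,1\}$. The first family contains the period-doubling word. The second contains
the Thue--Morse word and its images under non-erasing morphisms.

\begin{theorem}\label{fam}
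If $a_1a_2\ldots$ is a word in $\cP$ or in $\cG$ whose letters are admissible polynomials,
then $[0;a_1,a_2,\ldots]$ is algebraic modulo $2^k$ for every $k\ge1$.
\end{theorem}

The theorem of Denef and Lipshitz quoted above gives the following consequence.

\begin{corollary}
For every $k\ge1$, the coefficients of $\xi_{a,b}$, and those of every series in
Theorem \ref{fam}, form a $2$-automatic sequence modulo $2^k$.
\end{corollary}

The upper bound in Theorem \ref{main} is attained for $k=1$ and $k=2$.
We have not determined the exact value of $D_k$ for larger $k$.

\begin{problem}
Find an exact formula for $D_k$.
\end{problem}

We now outline the proofs. The traces of the matrices attached to
the Thue--Morse word are governed by the classical trace map (see \cite{AP}), which we write as
$$
(x,y)\longmapsto(y+2,\ x^2y).
$$
Modulo $2$ this is a monomial map, and its orbits can be expressed through the Frobenius map.
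We show that this persists in the ring of Witt vectors of length $k$, which gives the
algebraicity. To find the degree, we construct a family of orbits depending on a parameter $v$,
on which the trace map acts as Frobenius. The Galois group acts on this family by
substitutions in $v$, and $D_k$ is the number of these substitutions modulo $2^{k+2}$.
Their shape gives the upper bound, and their commutators give the lower bound.

\section{Witt vectors and Frobenius sequences}\label{Witt}

Put $K=\F_2(z)$. Let $\C$ be the completion of an algebraic closure of $\F_2((z^{-1}))$,
and let $\Omega$ be the algebraic closure of $K$ in $\C$. Set
$$
\Gamma=\Aut\bigl(\Omega/\Fb(z)\bigr).
$$
For a ring $R$ of characteristic $2$, we denote by $W(R)$ its ring of Witt vectors and by
$W_k(R)$ the ring of Witt vectors of length $k$; see \cite[Chapter II]{Se}.
We write $\bar f=f_0$ for the first component of $f=(f_0,f_1,\ldots)$, we write $[\alpha]$ for the
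Teichm\"uller representative of $\alpha$, and $\varphi$ for the Frobenius map, which squares every
component. Recall that $2f=(0,f_0^2,f_1^2,\ldots)$, and that $W_k(R)=W(R)/2^k$ if $R$ is perfect.
Field automorphisms act componentwise. We give $W_k(\C)$ the topology of $\C^k$.

Sending $z$ to $[z]$ defines a ring homomorphism
$$
\Z_2((z^{-1}))\longrightarrow W\bigl(\F_2((z^{-1}))\bigr),
$$
and the induced map to $W_k(\C)$ is continuous for the $z^{-1}$-adic topology.
A series which is non-zero modulo $2$ becomes a unit. Hence the image of $f$ in $W_k(\C)$
vanishes if and only if $2^k$ divides $f$. We identify a series with its image.

The next lemma is in the spirit of Christol's theory of algebraic elements \cite{Chr86}.
We prove it because we need the exact degree.

\begin{lemma}\label{degree}
Let $f$ be in $\Z_2((z^{-1}))$ and let $L=K(f_0,\ldots,f_{k-1})$ be the field generated by its
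first $k$ Witt components. Then $d_k(f)=[L:K]$. If this number is finite, it is the
cardinality of the $\Gamma$-orbit of $f$ in $W_k(\Omega)$.
\end{lemma}

\begin{proof}
A finite extension of $K$ contained in $\F_2((z^{-1}))$ is separable and has
constant field $\F_2$. So the last assertion follows from the first.

Suppose that $f\equiv g\pmod{2^k}$, with $g$ of degree $d$ over $\Q(z)$. The group
$\Aut(\C/K)$ acts on the integral domain $W(\C)$ and fixes $\Z[z]$. Thus the orbit of $g$,
and with it that of $(f_0,\ldots,f_{k-1})$, has at most $d$ elements. It follows that $L$ is
algebraic over $K$ and that $[L:K]\le d$.

Conversely, suppose that $[L:K]=d$ is finite, and put $t=z^{-1}$. The inclusion
$L\subset\F_2((t))$ defines a place above $t=0$ of local degree $1$. Choose $s$ in $L$ with value $0$ at
this place and value $1$ at the other places above $t=0$. The characteristic polynomial of $s$
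is congruent to $T(T-1)^{d-1}$ modulo $t$. Hence $L=K(s)$, and $s$ is a root of a polynomial
$P(t,T)$ over $\F_2$, of degree $d$ in $T$, with $P(0,0)=0$ and $\partial_TP(0,0)=1$.
Lift $P$ to a polynomial with coefficients in $\{0,1\}\subset\Z$. The lift has a root $\tilde s$
in $t\Z[[t]]$, whose reduction is $s$. By Hensel's lemma it also has a root in $W_j(L)$ with
first component $s$. By uniqueness of such a root in $W_j(\F_2((t)))$, the image of $\tilde s$ lies in
$W_j(L)$ for every $j$.

Let $\cS\subset\Z((t))$ be the ring of quotients of an element of $\Z[t,\tilde s]$ by a polynomial in
$\Z[t]$ whose lowest non-zero coefficient is $1$. Its elements have degree at most $d$ over $\Q(z)$,
it is contained in $W(L)$, and it maps onto $L$. We show by induction on $j$ that a series $h$
in $\Z_2((t))$ with image in $W_j(L)$ is congruent modulo $2^j$ to an element of $\cS$.
This is clear for $j=0$. For $j\ge1$, after subtracting an element of $\cS$, we may write $h=2h'$.
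The squares of $h'_0,\ldots,h'_{j-2}$ lie in $L$, hence so do these components, by separability.
The induction hypothesis applies to $h'$. Taking $h=f$ and $j=k$, we get $d_k(f)\le d$.
\end{proof}

In the rest of this section and in the next one, $k$ is fixed. We put $R=W_k(\Omega)$ and
$\fo=\{\alpha\in\Omega:|\alpha|\le1\}$.

\begin{definition}
A sequence $(f_n)$ in $R$ is a Frobenius sequence if, for all large $n$,
$$
f_n=c_{1,n}\varphi^n(u_1)+\cdots+c_{r,n}\varphi^n(u_r),
$$
where $u_1,\ldots,u_r$ are in $W_k(\fo)$ and the sequences $(c_{i,n})_n$ in $R$ are periodic.
\end{definition}

The Frobenius sequences form a ring $\cF$, which is stable under shifts and contains the
periodic sequences.

\begin{lemma}\label{linear}
{\rm(i)} If a Frobenius sequence converges in $W_k(\C)$, its limit is in $R$.

{\rm(ii)} Let $(\alpha_n)$ be a sequence in $\Omega^\times$ which tends to $0$ and satisfies
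$\alpha_{n+1}=c_n\alpha_n^2$, with $(c_n)$ periodic. Then $([\alpha_n])$ is in $\cF$.

{\rm(iii)} Let $(e_n)$ be a sequence in $R^r$ such that $e_{n+1}=M_ne_n+f_n$ for large $n$,
where $(M_n)$ is a periodic sequence of integer matrices and $(f_n)$ is in $\cF^r$.
Then $(e_n)$ is in $\cF^r$. In particular, the partial sums of a Frobenius sequence form a Frobenius sequence.
\end{lemma}

\begin{proof}
(i) An element $u$ of $W_k(\fo)$ is the sum of an element of $W_k(\Fb)$ and of a vector whose
components have absolute value less than $1$. So $(\varphi^n(u))$, and therefore every
Frobenius sequence, is the sum of a periodic sequence in $R$ and of a sequence tending to $0$.

(ii) If $m$ is a period of $(c_n)$, then every solution of the recurrence satisfies $\alpha_m=C\alpha_0^{2^m}$, for
a fixed $C\ne0$. Extracting a root of order $2^m-1$, we find a non-zero periodic solution $(\beta_n)$.
Then $\alpha_n=\beta_n\theta^{2^n}$ with $|\theta|<1$, and $[\alpha_n]=[\beta_n]\varphi^n([\theta])$.

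(iii) Choose a common multiple $m$ of all the periods involved, such that each product
$M_{n+m-1}\cdots M_n$ is idempotent modulo $2^k$. It suffices to consider large $n$ in a fixed class
modulo $m$. For such $n$ we have
$$
e_{n+m}=Me_n+f'_n,\qquad f'_n=\sum_j c_j\varphi^n(u_j),
$$
with $M^2=M$ over $R$, with $c_j$ in $R^r$ and $u_j$ in $W_k(\fo)$. Solving successively $k$ equations of
the form $T^{2^m}-T=c$ with $c$ in $\fo$, we find $u'_j$ in $W_k(\fo)$ such that
$\varphi^m(u_j')-u_j'=u_j$. Then $Me_n-\sum_jMc_j\varphi^n(u_j')$ is constant on our class,
while $(I-M)e_n=(I-M)f'_{n-m}$. Adding these two expressions gives the result.
\end{proof}

We deduce a criterion for recurrences which are monomial modulo $2$.

\begin{proposition}\label{monomial}
Let $X_{1,n},\ldots,X_{r,n}$ be units of $R$ such that
$$
X_{i,n+1}=c_{i,n}\prod_{l=1}^rX_{l,n}^{m_{i,l,n}}\cdot
\bigl(1+2\Pi_{i,n}(X_{1,n},\ldots,X_{r,n})\bigr),\qquad 1\le i\le r,\ n\ge0,
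$$
where the units $c_{i,n}$, the integers $m_{i,l,n}$ and the polynomials $\Pi_{i,n}$ over $R$ are
periodic in $n$. If the sequences $([\bar X_{i,n}])_n$ are in $\cF$, then so are the sequences $(X_{i,n})_n$.
\end{proposition}

\begin{proof}
The quotients $Y_{i,n}=X_{i,n}/[\bar X_{i,n}]$ are congruent to $1$ modulo $2$ and satisfy
\begin{equation}\label{Yrec}
Y_{i,n+1}=\prod_lY_{l,n}^{m_{i,l,n}}\cdot\bigl(1+2\Pi'_{i,n}(Y_{1,n},\ldots,Y_{r,n})\bigr),
\end{equation}
where $(\Pi'_{i,n})_n$ is a polynomial with coefficients in $\cF$. Suppose that
$Y_i\equiv Z_i\pmod{2^j}$ for every $i$, with $Z_i$ in $\cF$. This holds for $j=1$ with $Z_i=1$.
Since $(1-Z_i)^k=0$, the sequence $Z_i$ is invertible in $\cF$. So the right-hand side of \eqref{Yrec},
evaluated at the $Z_{l,n}$, equals $Z_{i,n+1}(1+f_{i,n})$ with $(f_{i,n})_n$ in $\cF$. Moreover, $2^j$ divides $f_{i,n}$.
Writing $Y_{i,n}=Z_{i,n}(1+e_{i,n})$, we obtain
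$$
e_{i,n+1}\equiv\sum_lm_{i,l,n}e_{l,n}+f_{i,n}\pmod{2^{j+1}}.
$$
Let $e'$ be the exact solution of this linear recurrence with the same initial value as $e$.
It is in $\cF^r$ by Lemma \ref{linear}(iii), and $Y_i\equiv Z_i(1+e'_i)\pmod{2^{j+1}}$.
By induction we reach $j=k$.
\end{proof}

\section{Proof of Theorem \ref{fam}}\label{alg}

Let $\xi$ be the continued fraction under consideration. By Lemma \ref{degree}, we have to show that
its image in $W_k(\C)$ lies in $R$. For a word $\sw=a_1\ldots a_\ell$, put
$$
M(\sw)=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_\ell&1\\1&0\end{pmatrix}
=\begin{pmatrix}q&q'\\p&p'\end{pmatrix}.
$$
Then $p'/q'$ and $p/q$ are the last two convergents of $[0;a_1,\ldots,a_\ell]$, and the
determinant is $(-1)^\ell$. The entry $q$ is admissible and has larger degree than the other three.

\subsection{The family $\cP$}
Starting from $\sw_1$, we may assume that all the words $\sw_n$ have odd length.
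Denote by $q_n,q'_n,p_n,p'_n$ the entries of $M(\sw_n)$, and put $s_n=\eps_nq_n+p_n+q_n'$. Matrix multiplication gives
$$
q_{n+1}=q_ns_n,\qquad p_{n+1}=p_ns_n-1,\qquad q'_{n+1}=q'_ns_n-1.
$$
With $u_n=1/q_n$ and $\gamma_n=(p_n+q'_n)/q_n$, this becomes
$$
u_{n+1}=\frac{u_n^2}{\eps_n+\gamma_n},\qquad\gamma_{n+1}=\gamma_n-2u_{n+1},\qquad
\xi=\frac{p_0}{q_0}-\sum_{n\ge1}u_n.
$$
For each of the finitely many values $e$ taken by $(\eps_n)$, set $w_{e,n}=1/(e+\gamma_n)$. Then
$$
u_{n+1}=u_n^2\,w_{\eps_n,n},\qquad
w_{e,n+1}=w_{e,n}\bigl(1-2w_{e,n}w_{\eps_n,n}u_n^2\bigr)^{-1}.
$$
In $R$ the last factor is a finite geometric series. The sequences $(\bar w_{e,n})_n$ are constant, and
Lemma \ref{linear}(ii) applies to $(\bar u_n)$. By Proposition \ref{monomial}, $(u_n)$ is a Frobenius sequence.
Parts (iii) and (i) of Lemma \ref{linear} now show that $\xi$ is in $R$.

\subsection{The family $\cG$}\label{famG}
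Put $A_n=M(\su_n)$ and $B_n=M(\sv_n)$. If $\Upsilon$ vanishes identically, we may take $\sv_0=\su_0$.
In all cases, after discarding a few steps, we may assume that $A_n$ and $B_n$ have
determinant $1$ and the same trace, for every $n$. Set
$$
x_n=\tr A_n,\qquad y_n=\tr(A_nB_n)-2,\qquad E_n=A_n+B_n-x_nI.
$$
The polynomials $x_n$ and $y_n$ are admissible. In characteristic $2$, the matrix $E_n$ and the
expansion \eqref{Ainf} below are due to Hu \cite{Hu24}.

The matrix $E_n=A_n-B_n^{-1}$ has trace $0$ and determinant $-y_n$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
E_n^2=y_nI,\qquad A_nB_n=A_nE_n+I,\qquad B_nA_n=B_nE_n+I.
\end{equation}
Consequently,
$$
(A_{n+1},x_{n+1})=\begin{cases}(x_nA_n-I,\ x_n^2-2)&\text{if }\Upsilon_n=0,\\
(A_nE_n+I,\ y_n+2)&\text{if }\Upsilon_n=1,\end{cases}
$$
and the same formulas hold with $B$ in place of $A$. Adding them gives $E_{n+1}=x_nE_n$ in both cases.
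With $\lambda_n=x_0\cdots x_{n-1}$, we thus have
\begin{equation}\label{En}
E_n=\lambda_nE_0,\qquad y_n=\lambda_n^2y_0.
\end{equation}
Let $e_n\in\{0,1\}$ be the parity of $\Upsilon_0+\cdots+\Upsilon_{n-1}$; this is a periodic sequence. Define
$\pi_0=1$ and
$$
\pi_{n+1}=\pi_nx_n\quad\text{if }\Upsilon_n=0,\qquad\qquad
\pi_{n+1}=\pi_n\lambda_ny_0^{e_n}\quad\text{if }\Upsilon_n=1.
$$
Then $\pi_nE_0^{e_n}$ is the product of the factors $x_jI$ or $E_j$, $j<n$, which multiply $A_j$ in the
recurrence above. Dividing on the right by this product, we get
\begin{equation}\label{Ainf}
A_\infty:=\lim_{n\to\infty}\frac{A_nE_0^{-e_n}}{\pi_n}
=A_0-\sum_{n\ge1}(-1)^{\Upsilon_{n-1}}\frac{E_0^{-e_n}}{\pi_n}.
\end{equation}

An induction shows that, modulo $2$,
\begin{equation}\label{ratios}
\Bigl(\frac{x_n}{\lambda_n},\frac{x_n}{\pi_n}\Bigr)\equiv
\begin{cases}(x_0,\ x_0)&\text{if }e_n=0,\\(y_0/x_0,\ y_0)&\text{if }e_n=1.\end{cases}
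\end{equation}
As $\lambda_{n+1}=(x_n/\lambda_n)\lambda_n^2$, Lemma \ref{linear}(ii) shows that $([1/\bar\lambda_n])$ is in $\cF$.
By \eqref{ratios}, so are $([1/\bar x_n])$ and $([1/\bar\pi_n])$. Furthermore, $1/x_{n+1}$ is equal to
$$
x_n^{-2}(1-2x_n^{-2})^{-1}\qquad\text{or}\qquad y_0^{-1}\lambda_n^{-2}(1+2y_0^{-1}\lambda_n^{-2})^{-1},
$$
according to the value of $\Upsilon_n$. Hence Proposition \ref{monomial} applies to the three sequences
$(1/x_n)$, $(1/\lambda_n)$ and $(1/\pi_n)$. By \eqref{Ainf} and Lemma \ref{linear}, the entries of
$A_\infty$ lie in $R$.

The row vector $(\xi,-1)A_n$ tends to $0$, so the second row of $A_\infty$ is $\xi$ times the first one.
Since $\tr A_\infty\equiv x_0\not\equiv0\pmod2$, some entry of the first row is a unit of $R$.
Therefore $\xi$ is in $R$, and Theorem \ref{fam} is proved. \qed

\medskip

For later use we recall how Hu bounds the degree modulo $2$ when $\Upsilon_n=1$ for all $n$.
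By \eqref{ratios}, we have $1/\bar\pi_{n+1}=c_n/\bar\pi_n^2$, where $c_n\in K$ depends only on the parity of $n$.
If $\Sigma$ is the sum of the $1/\bar\pi_n$ for $n$ odd, then the sum over even $n\ge2$ is $c_1\Sigma^2$, and
$\Sigma=1/\bar\pi_1+c_0c_1^2\Sigma^4$. By \eqref{Ainf}, $\bar\xi$ lies in $K(\Sigma)$. In particular,
\begin{equation}\label{atmost4}
[K(\bar\xi_{a,b}):K]\le4.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{deg}

The first assertion is contained in Theorem \ref{fam}. It remains to study the degree.

\subsection{A family of orbits of the trace map}
Fix $\theta$ in $\Omega$ with $0<|\theta|<1$, and consider the subfields
$$
F=\bigcup_{j\ge0}\Fb(\theta^{1/2^j}),\qquad \widehat F=\bigcup_{j\ge0}\Fb((\theta^{1/2^j}))
$$
of $\C$. The field $F$ is perfect and its algebraic closure is $\Omega$. Put
$$
\fn=\{\alpha\in\Omega\cap\widehat F:|\alpha|<1\}.
$$

Let $\cB$ be the ring of series $f=\sum_{m\in\Z}f_mv^m$ whose coefficients are in $W(\Omega)$ and tend
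$2$-adically to $0$ as $|m|\to\infty$. Such a series can be evaluated at any unit of $W(\Omega)$ or of $\cB$.
Its reduction $\bar f$ is a Laurent polynomial over $\Omega$. By the \emph{degree} of a Laurent polynomial we mean the
largest $|m|$ such that $v^m$ occurs in it. When needed, we lift Laurent polynomials to $\cB$ by taking
Teichm\"uller representatives of their coefficients.

Let $\cA$ be the closed subring of $\cB$ defined by the conditions $2^{|m|}\mid f_m$ for all $m$.
Let $\cI$ be the set of elements of $\cA\cap2\cB$ whose coefficients have all their Witt components in $\fn$.
Both $1+(\cA\cap2\cB)$ and $1+\cI$ are closed multiplicative groups. We shall use two simple facts.
First,
\begin{equation}\label{fact1}
2^nf\in\cA\quad\Longrightarrow\quad\deg\bar f\le n.
\end{equation}
Second, if $\bar f$ is a non-zero monomial of odd degree and $u,u'$ are units, then, for $n\ge1$,
\begin{equation}\label{fact2}
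u'\equiv u\pmod{2^n}\quad\Longrightarrow\quad f(u')/f(u)\equiv u'/u\pmod{2^{n+1}}.
\end{equation}

Define an automorphism $\Phi$ of $\cB$, which preserves $\cA$ and $\cI$, by
$$
\Phi\Bigl(\sum f_mv^m\Bigr)=\sum\varphi(f_m)v^{-m}.
$$
Let $\cL$ be the $\F_2$-vector space of Laurent polynomials over $\Omega$ which are fixed by $\Phi$.
They are the $\sum\gamma_mv^m$ with $\gamma_0\in\F_2$, $\gamma_m\in\F_4$ and $\gamma_{-m}=\gamma_m^2$.
The subspace $\cL_n$ of those of degree at most $n$ has dimension $2n+1$.

Consider the system
\begin{equation}\label{system}
\Phi P=Q^2+2[\theta]^2v^{-1},\qquad\Phi Q=PQ,\qquad P,Q\in1+(\cA\cap2\cB).
\end{equation}
Let $\cU$ be the set of $U$ in $1+(\cA\cap2\cB)$ such that $U\cdot\Phi U=1$. For $U$ in $\cU$, let $g_U$ be the
automorphism of $\cB$ given by the substitution $v\mapsto vU^2$. It is the identity modulo $4$,
it maps $\cA$ into $\cA$, and it commutes with $\Phi$. If $(P,Q)$ solves \eqref{system}, then so does
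$$
U*(P,Q)=\bigl(U^{-2}g_U(P),\ Ug_U(Q)\bigr).
$$
Moreover, $U'*(U*(P,Q))=U''*(P,Q)$ and $g_{U'}g_U=g_{U''}$, where $U''=U'g_{U'}(U)$ is in $\cU$.

The next proposition is a non-linear version of the familiar construction of Galois representations
from Frobenius equations; compare \cite[Section 4.1]{Ka}.

\begin{proposition}\label{solution}
The system \eqref{system} has exactly one solution $(P,Q)$ with $P,Q$ in $1+\cI$.
Every solution is of the form $U*(P,Q)$ with $U$ in $\cU$.
\end{proposition}

\begin{proof}
The pair $(1,1)$ is a solution modulo $2$. Let $(P,Q)$ be a solution modulo $2^n$, and write
$$
\Phi P=(Q^2+2[\theta]^2v^{-1})(1+2^n\eps),\qquad\Phi Q=PQ(1+2^n\eps').
$$
For Laurent polynomials $\alpha,\beta$ over $\Omega$, the pair $(P(1+2^n\alpha),Q(1+2^n\beta))$ satisfies the two equations
modulo $2^{n+1}$ if and only if
\begin{equation}\label{step}
\Phi\alpha=\bar\eps,\qquad\Phi\beta+\beta=\alpha+\bar\eps'.
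\end{equation}
If $P,Q$ are in $1+\cI$, then $\bar\eps,\bar\eps'$ have coefficients in $\fn$ and, by \eqref{fact1}, degree at most $n$.
On such Laurent polynomials both $\Phi$ and $\Phi+1$ are bijective. Indeed, the inverse of the latter is
$\sum_{i\ge0}\Phi^i$, and for $c$ in $\fn$ the sum $\sum_ic^{4^i}$ is a root of $T^4+T+c$, hence lies in $\fn$.
We can therefore correct $(P,Q)$ within $1+\cI$, and in the limit we get a solution.

Now take two exact solutions which agree modulo $2^n$. By \eqref{fact1} and by \eqref{step} with
$\eps=\eps'=0$, their quotient is congruent to $(1,1+2^n\beta)$ modulo $2^{n+1}$, for some $\beta$ in $\cL_n$.
If both solutions have their entries in $1+\cI$, the coefficients of $\beta$ lie in $\fn\cap\F_4=\{0\}$. This proves the uniqueness.
In general, write $\beta=\mu+\Phi\mu$ with $\deg\mu\le n$, and put
$$
U=(1+2^n\mu)/\Phi(1+2^n\mu).
$$
Then $U$ is in $\cU$, and modulo $2^{n+1}$ we have $U\equiv1+2^n\beta$ and $U^2\equiv1$.
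So $U$ carries the first solution to one which agrees with the second modulo $2^{n+1}$.
Composing these operations and passing to the limit proves the last assertion.
\end{proof}

From now on $(P,Q)$ is the solution with entries in $1+\cI$, and we put
$$
X=\frac{P}{[\theta]v},\qquad Y=\frac{vQ^2}{[\theta]^2}.
$$
By \eqref{system}, $\Phi$ acts on this pair as the trace map:
\begin{equation}\label{trace}
\Phi X=Y+2,\qquad\Phi Y=X^2Y.
\end{equation}
The first step of the construction has $\alpha=\theta v$ and $\beta=\sigma v+\sigma^2v^{-1}$, where
$\sigma\in\fn$ satisfies $\sigma^4+\sigma=\theta$. With this $\beta$, we get
\begin{equation}\label{mod8}
Y\equiv[\theta]^{-2}v\bigl(1+4(\beta+\beta^2)\bigr)\pmod8.
\end{equation}

\subsection{A group of substitutions}
Let $\tau\in\Gal(\Omega/F)$ act on $\cB$ through the coefficients. Since $(\tau P,\tau Q)$ solves \eqref{system},
there is a substitution $g_\tau=g_U$, with $U$ in $\cU$, such that
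$$
\tau X=g_\tau X,\qquad\tau Y=g_\tau Y.
$$
It is unique by \eqref{fact2}. As $\Phi^2U=U$, the coefficients of $U$ lie in $W(\F_4)$, so $g_\tau$ commutes with
$\Gal(\Omega/F)$. Hence $g_{\tau'\tau}=g_\tau g_{\tau'}$, and the $g_\tau$ form a group $G$.
For a unit $u$ of $W(\Omega)$, we write $g(u)$ for the value at $u$ of the series $g(v)$.

For $\ell\ge2$, let $G_\ell$ be the normal subgroup of those $g$ in $G$ for which
$$
g(v)=v(1+2^\ell\gamma),\qquad\gamma\in\cB.
$$
Thus $G_2=G$. The map $g\mapsto\bar\gamma$ is a homomorphism from $G_\ell$ to $\cL$ with kernel $G_{\ell+1}$.
Denoting its image by $\Lambda_\ell$, we have
\begin{equation}\label{index}
\log_2[G:G_{k+2}]=\dim\Lambda_2+\cdots+\dim\Lambda_{k+1},
\end{equation}
where dimensions are taken over $\F_2$.

The conjugates of $\sigma$ over $F$ are the four elements $\sigma+c$, with $c\in\F_4$. By \eqref{mod8} and \eqref{fact2},
\begin{equation}\label{L2}
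\Lambda_2=\{V_c:c\in\F_4\},\qquad V_c=c^2v^2+cv+c^2v^{-1}+cv^{-2}.
\end{equation}

\begin{lemma}\label{upper}
For $\ell\ge3$, we have $\Lambda_\ell\subset\cL_{\ell-1}$ and $\dim\Lambda_\ell\le2\ell-4$.
\end{lemma}

\begin{proof}
Let $g_\tau=g_U$ be in $G_\ell$, so that $U^2=1+2^\ell\gamma$. Since $\cB/2\cB$ is an integral domain,
$U$ is congruent to $\pm1$ modulo $2^{\ell-1}$, and then $\pm U\equiv1+2^{\ell-1}\gamma\pmod{2^\ell}$.
By \eqref{fact1}, $\bar\gamma$ has degree at most $\ell-1$.

We claim that $\bar\gamma$ vanishes at every $\omega$ in $\F_4^\times$. Put $\Delta=Y+4-X^2$. By \eqref{trace},
$$
\Phi\Delta=-Y\Delta,\qquad\bar\Delta=\theta^{-2}(v+v^{-2}).
$$
By Hensel's lemma, $\Delta$ has a unique zero $\zeta$ in $W(\Omega)$ with $\bar\zeta=\omega$.
The relation $(\Phi\Delta)(\zeta)=0$ says that $\varphi^{-1}(\zeta)^{-1}$ is a zero of $\Delta$, and it also reduces to $\omega$.
Hence $\varphi(\zeta)=\zeta^{-1}$, so that $\zeta$ is in $W(\F_4)$ and is fixed by $\tau$. Therefore
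$\Delta(g_\tau(\zeta))=(\tau\Delta)(\zeta)=0$. This forces $g_\tau(\zeta)=\zeta$ and proves the claim.

Evaluation at the three points of $\F_4^\times$ is injective on $\cL_1$, which has dimension $3$.
Thus $\Lambda_\ell\cap\cL_1=\{0\}$, and $\dim\Lambda_\ell\le(2\ell-1)-3$.
\end{proof}

For the lower bound we use the standard fact that commutators of substitutions are
approximated by brackets of vector fields.

\begin{lemma}\label{lower}
We have $\Lambda_\ell\subset\Lambda_{\ell+1}$ for $\ell\ge2$, and $\dim\Lambda_\ell\ge2\ell-21$ for $\ell\ge7$.
\end{lemma}

\begin{proof}
Put $\partial=v\,d/dv$ and $\{\gamma,\delta\}=\gamma\,\partial\delta-\delta\,\partial\gamma$. Let $g,h$ be in $G$, with
$$
g(v)=v(1+2^i\gamma),\qquad h(v)=v(1+2^j\delta),\qquad i,j\ge2.
$$
As a linear operator on $\cB$, $g$ is congruent to $1+2^i\gamma\partial$ modulo $2^{i+2}$, and likewise for $h$.
Squaring $g$ gives $\Lambda_i\subset\Lambda_{i+1}$. From $ghg^{-1}h^{-1}=1+(gh-hg)g^{-1}h^{-1}$, we get
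$$
ghg^{-1}h^{-1}(v)\equiv v\bigl(1+2^{i+j}\{\gamma,\delta\}\bigr)\pmod{2^{i+j+2}}.
$$
So the reduction of $\{\gamma,\delta\}$ lies in $\Lambda_{i+j}$. If it vanishes, the reduction of
$\frac12\{\gamma,\delta\}$ lies in $\Lambda_{i+j+1}$.

Call a Laurent polynomial \emph{odd} if all its exponents are odd. Modulo $2$, a bracket $\{\gamma,\delta\}$
equals $\partial(\bar\gamma\bar\delta)$, which is the odd part of $\bar\gamma\bar\delta$.
The \emph{leading coefficient} of an element of $\cL$ of degree $m$ is that of $v^m$.
Write $\cL=\cL'\oplus\cL''$, where the elements of $\cL''$ involve only exponents congruent to $2$ modulo $4$,
and those of $\cL'$ involve none of them. A subscript bounds the degree, as before.

\smallskip
\noindent{\it Odd exponents.}
If $\omega$ generates $\F_4^\times$, the odd part of $V_1V_\omega$ has degree $3$, and it lies in $\Lambda_4$.
If $f$ is odd, the odd part of $V_cf$ is $(c^2v^2+cv^{-2})f$. By induction, for every odd $m\ge5$,
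the space $\Lambda_{m+1}$ contains odd elements of degree $m$ with any leading coefficient in $\F_4^\times$.

\smallskip
\noindent{\it Exponents divisible by $4$.}
Let $m\ge8$ be a multiple of $4$. By the previous step we can take $i=m/2$ and $j=m/2+2$, with
$\bar\gamma$ and $\bar\delta$ odd, of degrees $m/2-1$ and $m/2+1$. The leading coefficient of $\bar\delta$ is at our disposal.
Write $\gamma=\gamma_0+2\gamma_1$ and $\delta=\delta_0+2\delta_1$, where $\gamma_0,\delta_0$ are the lifts of
$\bar\gamma,\bar\delta$. Then
$$
\{\gamma,\delta\}\equiv\{\gamma_0,\delta_0\}+2\{\gamma_0,\delta_1\}+2\{\gamma_1,\delta_0\}\pmod4.
$$
We have $\{v^r,v^s\}=(s-r)v^{r+s}$. For odd $r$ and $s$, the integer $(s-r)/2$ is odd exactly when $4$ divides $r+s$.
Hence $\Lambda_{m+3}$ contains an element of $\cL'$ whose even part has degree $m$ and any prescribed
leading coefficient in $\F_4^\times$.

Let $\ell\ge4$. So far we have found linearly independent elements of $\Lambda_\ell\cap\cL'$ as follows: one for $m=3$,
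two for each odd $m$ with $5\le m\le\ell-1$, and two for each multiple $m$ of $4$ with $8\le m\le\ell-3$.
Compared with $\dim\cL'_{\ell-1}$, we lose one dimension for each of $m=0,3$, at most two for each of $m=1,4$,
and at most two for a multiple of $4$ in $\{\ell-2,\ell-1\}$. In view of Lemma \ref{upper},
\begin{equation}\label{codim}
\Lambda_\ell\cap\cL'\ \text{ has codimension at most $8$ in }\ \cL'_{\ell-1}.
\end{equation}

\noindent{\it Exponents congruent to $2$ modulo $4$.}
Multiplication by $V_1=v^2+v+v^{-1}+v^{-2}$ maps $\cL''_{\ell-3}$ into $\cL'_{\ell-1}$. By \eqref{codim},
$V_1f$ lies in $\Lambda_\ell$ for all $f$ in a subspace of codimension at most $8$ of $\cL''_{\ell-3}$.
For such an $f$, take $i=2$, $j=\ell$, $\bar\gamma=V_1$ and $\bar\delta=V_1f$. Lifting $f$, write $\delta=\gamma f+2\delta_1$.
Since $\partial f\equiv2f\pmod4$, we obtain
$$
\{\gamma,\delta\}=\gamma^2\partial f+2\{\gamma,\delta_1\}\equiv2\bigl(\gamma^2f+\{\gamma,\delta_1\}\bigr)\pmod4.
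$$
Thus $\Lambda_{\ell+3}$ contains the sum of $V_1^2f$ and of an odd Laurent polynomial. The component of this sum in $\cL''$ is
$(v^4+v^{-4})f$. Consequently, the projection of $\Lambda_{\ell+3}$ to $\cL''$ has dimension at least $\dim\cL''_{\ell-3}-8$.

\smallskip
Together with \eqref{codim}, this gives, for $\ell\ge7$,
$$
\dim\Lambda_\ell\ge\dim\cL'_{\ell-1}+\dim\cL''_{\ell-6}-16\ge\dim\cL_{\ell-1}-20=2\ell-21.\qedhere
$$
\end{proof}

By \eqref{L2} and these two lemmas, $\Lambda_2$ and $\Lambda_3$ both have dimension $2$. Since
$$
2+\sum_{\ell=3}^{k+1}(2\ell-4)=k^2-k+2,\qquad\sum_{\ell=11}^{k+1}(2\ell-21)=(k-9)^2\quad(k\ge9),
$$
formula \eqref{index} shows that $[G:G_{k+2}]$ is a power of $2$ which has the values and satisfies the bounds announced for $D_k$.

Let $F_\ell\subset\widehat F$ be the field generated over $F$ by the first $\ell$ Witt components of the coefficients
of $X$ and $Y$, and let $F_\infty$ be the union of the $F_\ell$. By \eqref{fact2}, $\tau$ is trivial on $F_\ell$ if and only if
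$g_\tau$ is in $G_\ell$. Hence $F_\ell/F$ is a Galois extension whose degree $[G:G_\ell]$ is a power of $2$.
The components in question are formal series in $\theta$ which do not depend on the value chosen for $\theta$.
As $G$ is determined by the action of $\Gal(F_\infty/F)$ on $Y$, it does not depend on that value either.

It remains to prove that $d_k(\xi_{a,b})=[G:G_{k+2}]$.

\subsection{The conjugates of the continued fraction}
Assume that $a\not\equiv b\pmod2$ and write $\xi=\xi_{a,b}$. We use the notation of Section \ref{famG}, with
$\su_0=ab$, $\sv_0=ba$ and $\Upsilon_n=1$ for all $n$. Setting $N=a^2b^2+(a+b)^2$, we have
$$
x_0=ab+2,\qquad y_0=N,\qquad E_0=\begin{pmatrix}ab&a+b\\a+b&-ab\end{pmatrix},
$$
and $(x_{n+1},y_{n+1})=(y_n+2,x_n^2y_n)$. We choose $\theta$ such that
$$
\theta^{-3}=\bar a\,\bar b\,\bar N,
$$
and we put
\begin{equation}\label{HS}
H=\frac{(a+b)\xi-ab\,\xi^2}{1+\xi^2},\qquad S=H^2+abH.
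\end{equation}

\begin{lemma}\label{shadow}
There is a unique $u$ in $W(\Omega)$ with $\bar u=(\bar a\bar b\theta)^{-1}$ such that, $2$-adically,
\begin{equation}\label{asym}
x_n-(\Phi^nX)(u)\longrightarrow0,\qquad y_n-(\Phi^nY)(u)\longrightarrow0\qquad(n\to\infty).
\end{equation}
It satisfies
\begin{equation}\label{uS}
Nu^{-3}=a^2b^2+4S.
\end{equation}
\end{lemma}

\begin{proof}
For every unit $u$, the pairs $((\Phi^nX)(u),(\Phi^nY)(u))$ form an orbit of the trace map, by \eqref{trace}.
If $\bar u$ has the prescribed value, this orbit agrees with $(x_n,y_n)$ modulo $2$ for $n=0$, hence for all $n$.
Suppose that, for some such unit $u_j$ and for all $n\ge n_j$, we have
$$
x_n=(\Phi^nX)(u_j)\,(1+2^j\alpha_n),\qquad y_n=(\Phi^nY)(u_j)\,(1+2^j\beta_n).
$$
The recurrence gives $\alpha_{n+1}\equiv\beta_{n+1}\equiv\beta_n\pmod2$. Set $u_{j+1}=u_j(1+2^j\beta_{n_j})$.
By \eqref{fact2}, the orbit attached to $u_{j+1}$ agrees with $(x_n,y_n)$ modulo $2^{j+1}$ for $n>n_j$.
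The limit $u$ of the $u_j$ satisfies \eqref{asym}.

We next show that \eqref{asym} implies \eqref{uS}. This also proves the uniqueness, since $\bar u$ and $u^3$ determine $u$.
Fix $j$. For large odd $n$, we have in $W_j(\C)$
$$
y_n/x_n^2=u^{-3}\cdot\bigl(\Phi^n(Q^2/P^2)\bigr)(u).
$$
Modulo $2^j$, the series $Q^2/P^2-1$ has finitely many terms, and the components of its coefficients lie in $\fn$.
So the right-hand side tends to $u^{-3}$ in $W_j(\C)$.

On the other hand, \eqref{CH} gives $\tr(A_nE_n)=y_n$. With \eqref{En}, this yields $Ny_n=(\tr A_nE_0)^2$.
For odd $n$ the word $\su_n$ is a palindrome, so $A_n$ is symmetric. Divided by its upper left entry, it tends to
$\left(\begin{smallmatrix}1&\xi\\\xi&\xi^2\end{smallmatrix}\right)$. Therefore, along odd $n$,
$$
\frac{Ny_n}{x_n^2}\longrightarrow\Bigl(\frac{ab(1-\xi^2)+2(a+b)\xi}{1+\xi^2}\Bigr)^2=(ab+2H)^2=a^2b^2+4S
$$
in $\Z_2((z^{-1}))$. Since $j$ is arbitrary, \eqref{uS} follows.
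\end{proof}

Let $K_1=\Fb(z,\theta)$, which is a Galois extension of $\Fb(z)$ of degree $1$ or $3$. Put $\Gamma_1=\Aut(\Omega/K_1)$.
This is a normal subgroup of $\Gamma$ and a closed subgroup of $\Gal(\Omega/F)$. The following lemma explains why the degree
does not depend on $a$ and $b$.

\begin{lemma}\label{onto}
The restriction map $\Gamma_1\to\Gal(F_\infty/F)$ is surjective.
\end{lemma}

\begin{proof}
Otherwise the image of $\Gamma_1$ in one of the finite $2$-groups $\Gal(F_\ell/F)$ lies in a subgroup of index $2$.
Then $\Gamma_1$ fixes some $\eta$ in $F_\infty\setminus F$ with $\eta^2+\eta\in F$. Replacing $\eta$ by $\eta^{2^j}$
for a large $j$, we may assume that
$$
\eta\in K_1,\qquad\eta\in\Fb((\theta)),\qquad\eta^2+\eta\in\Fb(\theta).
$$
Thus the place $\theta=0$ splits in the quadratic extension $\Fb(\theta,\eta)$ of $\Fb(\theta)$, and this extension is contained in $K_1$.
It follows that the divisor of zeros of $\theta$ in $K_1$ is the sum of two effective divisors of equal degree
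with disjoint supports. But $\theta^{-3}$ is a polynomial in $z$, so the zeros of $\theta$ are the places of $K_1$ above $z=\infty$.
There are one or three of them, and $\theta$ has the same order at each. This is a contradiction.
\end{proof}

\begin{proposition}\label{orbit}
For $j\ge2$, the $\Gamma$-orbit of $u^3$ in $W_j(\Omega)$ has $[G:G_j]$ elements.
\end{proposition}

\begin{proof}
First let $\tau$ be in $\Gamma_1$. It fixes $x_n$, $y_n$ and $\bar u$. Since $g_\tau$ commutes with $\Phi$, we have
$$
\tau\bigl((\Phi^nX)(u)\bigr)=(\Phi^ng_\tau X)(\tau u)=(\Phi^nX)\bigl(g_\tau(\tau u)\bigr),
$$
and the same holds for $Y$. The uniqueness in Lemma \ref{shadow} gives
$$
g_\tau(\tau u)=u.
$$
The rational function $\bar u^3=(1+1/\bar a+1/\bar b)^2$ is not constant, because $\bar a\ne\bar b$.
So no non-zero element of $\cL$ vanishes at $\bar u$. Therefore $\tau u\equiv u\pmod{2^j}$ if and only if $g_\tau$ is in $G_j$.
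As $\tau u\equiv u\pmod2$, the same criterion holds for $u^3$. By Lemma \ref{onto}, the $\Gamma_1$-orbit of $u^3$
in $W_j(\Omega)$ has $[G:G_j]$ elements.

To conclude, it suffices to show that every coset $\tau\Gamma_1$ in $\Gamma$ contains an element fixing $u^3$.
We have $\tau\theta=\omega\theta$ with $\omega^3=1$. Let $\rho$ be the automorphism of $\widehat F$ over $\Fb$ given by the substitution
$\theta\mapsto\omega\theta$. It preserves $\fn$. The substitution $v\mapsto[\omega]v$ commutes with $\Phi$. Both
$(\rho P,\rho Q)$ and $(P([\omega]v),Q([\omega]v))$ have their entries in $1+\cI$ and solve \eqref{system} with $\omega\theta$ in
place of $\theta$. They coincide by Proposition \ref{solution}, whence
$$
\rho X=X([\omega]v),\qquad\rho Y=Y([\omega]v).
$$
The restriction of $\tau^{-1}\rho$ to $F_\infty$ is trivial on $F$, so it belongs to $\Gal(F_\infty/F)$.
By Lemma \ref{onto}, we may change $\tau$ within its coset so that $\tau=\rho$ on $F_\infty$.
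Applying $\tau$ to \eqref{asym}, we see that $[\omega]\tau u$ has the properties which characterize $u$.
Hence $[\omega]\tau u=u$, and $\tau$ fixes $u^3$.
\end{proof}

We can now finish the proof. By \eqref{uS} and Proposition \ref{orbit}, the $\Gamma$-orbit of $S$ in $W_k(\Omega)$ has
$[G:G_{k+2}]$ elements. For $k=1$, this says that $\bar S$ has four conjugates. Since $\bar S$ lies in $K(\bar\xi)$,
we deduce from \eqref{atmost4} that $K(\bar S)=K(\bar\xi)$.

Write $S=\Psi(\xi)$, where $\Psi$ is the rational function defined by \eqref{HS}. An element of $\Gamma$ which fixes $\xi$ in
$W_k(\Omega)$ clearly fixes $S$ there. Conversely, suppose that $\tau$ fixes $S$ in $W_k(\Omega)$. Then it fixes $\bar S$, hence $\bar\xi$. So
$$
0=\Psi(\tau\xi)-\Psi(\xi)=(\tau\xi-\xi)\,w\quad\text{in }W_k(\Omega),
$$
where
$$
w\equiv\Psi'(\xi)\equiv\frac{ab(a+b)}{1+\xi^2}\not\equiv0\pmod2.
$$
Thus $w$ is a unit, and $\tau$ fixes $\xi$ in $W_k(\Omega)$. The orbits of $\xi$ and $S$ therefore have the same size, and
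Lemma \ref{degree} gives
$$
d_k(\xi_{a,b})=[G:G_{k+2}].
$$
This proves Theorem \ref{main}. \qed

\section{Concluding remarks}\label{conc}

\subsection{Congruent letters}
The hypothesis $a\not\equiv b\pmod2$ cannot be removed from the assertions on the degree.
For instance, if $a=z$ and $b=z+2^k$, then $\xi_{a,b}$ is congruent modulo $2^k$ to the quadratic series
$[0;z,z,\ldots]$. For congruent letters we have proved the algebraicity only.

\subsection{Odd moduli}
The Thue--Morse word is $2$-automatic and not ultimately periodic. By Cobham's theorem \cite{Cob},
it is not $p$-automatic for any odd prime $p$. The result of Hu and Kalinin \cite[Theorem 1.1]{HK} recalled in the introduction then shows that,
for indeterminate letters, $\xi_{a,b}$ is transcendental over $\F_p(a,b)$. This is why we have
confined ourselves to moduli which are powers of $2$.

\begin{thebibliography}{99}

\bibitem{AP} F. Axel and J. Peyri\`ere,
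{\it Spectrum and extended states in a harmonic chain with controlled disorder: effects of the Thue--Morse symmetry},
J. Statist. Phys. 57 (1989), 1013--1047.

\bibitem{Bu13} Y. Bugeaud,
{\it Automatic continued fractions are transcendental or quadratic},
Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 1005--1022.

\bibitem{BH} Y. Bugeaud and G.-N. Han,
{\it The Thue--Morse continued fractions in characteristic $2$ are algebraic},
Acta Arith. 214 (2024), 1--22.

\bibitem{Chr79} G. Christol,
{\it Ensembles presque p\'eriodiques $k$-reconnaissables},
Theoret. Comput. Sci. 9 (1979), 141--145.

\bibitem{Chr86} G. Christol,
{\it Fonctions et \'el\'ements alg\'ebriques},
Pacific J. Math. 125 (1986), 1--37.

\bibitem{Cob} A. Cobham,
{\it On the base-dependence of sets of numbers recognizable by finite automata},
Math. Systems Theory 3 (1969), 186--192.

\bibitem{DL} J. Denef and L. Lipshitz,
{\it Algebraic power series and diagonals},
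J. Number Theory 26 (1987), 46--67.

\bibitem{HanHu} G.-N. Han and Y. Hu,
{\it On the automaticity of sequences defined by continued fractions},
arXiv:1908.02384.

\bibitem{Hu23} Y. Hu,
{\it On a family of $2$-automatic sequences generating algebraic continued fractions in characteristic $2$},
Finite Fields Appl. 88 (2023), 102191.

\bibitem{Hu24} Y. Hu,
{\it Algebraic automatic continued fractions in characteristic $2$},
Int. Math. Res. Not. IMRN (2024), no. 9, 7255--7280; see also arXiv:2301.09958.

\bibitem{HuHan} Y. Hu and G.-N. Han,
{\it On the algebraicity of Thue--Morse and period-doubling continued fractions},
Acta Arith. 203 (2022), 353--381.

\bibitem{HK} Y. Hu and N. Kalinin,
{\it Automaticity and gap criteria for algebraic continued fractions in finite characteristics},
arXiv:2612.06447.

\bibitem{HL} Y. Hu and A. Lasjaunias,
{\it Period-doubling continued fractions are algebraic in characteristic $2$},
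Ann. Inst. Fourier (Grenoble) 74 (2024), 1809--1817.

\bibitem{Ka} N. M. Katz,
{\it $p$-adic properties of modular schemes and modular forms},
in: Modular Functions of One Variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{Se} J.-P. Serre,
{\it Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\end{thebibliography}

\end{document}
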